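# Scale space consistency of the regressogram: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine when the scale space of the jump penalized least squares estimator, that is, the family of estimates indexed by the penalty $\gamma$, converges to its deterministic counterpart. For i.i.d. errors and $\gamma_n\to0$, almost sure convergence on the whole range $\gamma\ge\gamma_n$ holds if and only if the errors are centered with finite variance, $n\gamma_n\to\infty$, and the signal satisfies the identifiability condition of Boysen, Liebscher, Munk and Wittich. Without identifiability the estimator selects at random among the optimal approximations. We find the limit law, and we show that a slightly relaxed estimator recovers the entire scale space of every square integrable signal. If the estimates are compared in the Skorokhod metric and the errors are subgaussian, the admissible range ends at $2\sigma_*^2\log n/n$, where $\sigma_*^2$ is the optimal variance proxy. For Gaussian errors the Schwarz penalty lies just outside this range.

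## 1. Introduction

The regressogram of Tukey [12] splits the domain of a regression function into intervals and fits a constant on each. The intervals can be chosen from the data by charging a price $\gamma$ for every jump. We consider observations

$$Y_{i,n}=n\int_{(i-1)/n}^{i/n}f(t)\,dt+\xi_i,\qquad i=1,\dots,n,\tag{1}$$

with $f\in L^2([0,1))$ and i.i.d. errors $\xi_1,\xi_2,\dots$, and we study the minimizers $u\in\mathbb R^n$ of

$$\gamma\cdot\#\{i:u_i\ne u_{i+1}\}+\frac1n\sum_{i=1}^n(u_i-Y_{i,n})^2.\tag{2}$$

Following Boysen, Liebscher, Munk and Wittich [5], we call them jump penalized least squares estimators (*Jplse*).

Instead of choosing one $\gamma$, one may study the whole family of estimates, as Chaudhuri and Marron [6] did for kernel smoothers. The main result of [5] says that this empirical scale space converges to the scale space of $f$. It has two restrictions. The convergence is local in $1/\gamma$, so it does not cover the small penalties at which $f$ is recovered. It also needs an identifiability condition, (I) below, which already fails for a staircase with three equal steps. Penalties $\gamma_n\to0$ are treated separately in [4, 5]. For general signals, consistency in $L^2$ and in the Skorokhod metric is proved there under conditions which require at least $n\gamma_n/\log n\to\infty$.

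We remove both restrictions as far as this is possible. Theorem 4 gives necessary and sufficient conditions on the noise, the range of penalties and the signal for convergence of the scale space. The range extends to any $\gamma_n$ with $n\gamma_n\to\infty$, and only a finite variance is needed. Theorems 5 and 6 make no assumption on the signal beyond $f\in L^2$. Theorems 2 and 3 locate the end of the range for the Skorokhod metric, including the constant.

Several lines of earlier work are close to ours. For Gaussian noise, the direct half of Theorem 1 is in the spirit of the model selection theory of Birgé and Massart [2], whose counting argument we use. For step function signals and Gaussian noise, the penalty $(2+\epsilon)\sigma^2\log n/n$ is known to be consistent; see Zheng, Eckley and Fearnhead [15], and see [13] for refined penalties. The same constant appears in [4, Section 3.4] in connection with $L^2$ rates. We obtain it in the Skorokhod metric for all càdlàg signals and prove that it cannot be lowered. Relaxing a minimization problem to recover a set of minimizers is an established device, analyzed for Fréchet means by Blanchard and Jaffe [3]. Extrema of a Gaussian process over a set of minimizers occur in stochastic programming [11]. The fluctuations of a single, uniquely determined split point are studied in [1].

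Section 2 fixes the notation. Sections 3.1 and 3.2 treat the $L^2$ metric and the Skorokhod metric, and Section 3.3 treats the scale space. The proofs are in Section 4. Three quoted results from probability theory are stated in the Appendix.

## 2. Model assumptions

Let $S$ be the space of right continuous step functions on $[0,1)$ with finitely many jumps. Let $S_n$ be the subspace with jumps in the *grid* $\{1/n,\dots,(n-1)/n\}$. A *grid interval* has the form $[i/n,j/n)$, and a *plateau* of $g\in S$ is a maximal interval on which $g$ is constant. We write $D$ for the càdlàg functions on $[0,1]$ that are left continuous at $1$, and $J(g)$ for the set of discontinuities of $g$.

The norm of $L^2=L^2([0,1))$ is $\|\cdot\|$. For a metric space $(\Theta,\rho)$, the Skorokhod $J_1$ topology on càdlàg paths $[0,1]\to\Theta$ is given by

$$\rho_S(g,h)=\inf_\lambda\ \sup_t\ \max\{|\lambda(t)-t|,\ \rho(g(\lambda(t)),h(t))\},$$

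where $\lambda$ runs through the increasing homeomorphisms of $[0,1]$. We identify $[0,\infty]$ with $[0,1]$ by an increasing homeomorphism. This defines a metric on $[0,\infty]$ and the space $D([0,\infty],\Theta)$. The space $D([0,\infty),\Theta)$ carries the usual local $J_1$ topology.

For an interval $I$, let $\ell(I)$ be its length and $\mu_I(g)$ the mean of $g$ over $I$. For finite $J\subset(0,1)$, the function $g_J$ is obtained by averaging $g$ over the intervals into which $J$ cuts $[0,1)$. Put

$$\xi^n=\sum_{i=1}^n\xi_i\mathbf 1_{[(i-1)/n,\,i/n)},\qquad y_n=f+\xi^n,\qquad H_\gamma(g,y)=\gamma\,\#J(g)+\|g-y\|^2 .$$

On $S_n$, the functional (2) differs from $H_\gamma(\cdot,y_n)$ by a constant. So the *Jplse* are the minimizers of $H_\gamma(\cdot,y_n)$ over $S_n$. Each of them is a *regressogram*, by which we mean a function $(y_n)_J$ with $J$ contained in the grid. Regressograms can be computed from the data.

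Throughout, $(\gamma_n)$ is a deterministic positive sequence and $\hat f_n$ is any *Jplse* for the penalty $\gamma_n$. We use two conditions.

(N) *$\mathbb E\xi_1=0$ and $0<\sigma^2=\mathbb E\xi_1^2<\infty$.*

(H) *$\gamma_n\to0$ and $n\gamma_n\to\infty$.*

The *noise energy* of a grid interval $I=[(i-1)/n,j/n)$ is

$$e_n(I)=\ell(I)\,\mu_I(\xi^n)^2=\frac{(\xi_i+\dots+\xi_j)^2}{n(j-i+1)} .$$

## 3. Consistency

For $0<\gamma<\infty$, let $M_\gamma$ be the set of minimizers of $H_\gamma(\cdot,f)$ over $S$. It is not empty [5, Lemma 3], and each $g\in M_\gamma$ equals $f_{J(g)}$. Put $M_0=\{f\}$ and $M_\infty=\{f_\emptyset\}$.

For $0\le\varepsilon\le1$, let $\hat M^\varepsilon_{n,\gamma}$ be the set of regressograms $g$ with

$$H_\gamma(g,y_n)\le\min_{S_n}H_\gamma(\cdot,y_n)+\varepsilon\gamma ,$$

and put $\hat M^\varepsilon_{n,\infty}=\{(y_n)_\emptyset\}$. Thus $\hat M^0_{n,\gamma}$ consists of the *Jplse*, and $\varepsilon$ is a tolerance measured in units of the price of one jump.

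### 3.1. Convergence in $L^2$

**Theorem 1.** *Assume (N), and let $f\in L^2$ and $\gamma_n\to0$. If $n\gamma_n\to\infty$, then $\|\hat f_n-f\|\to0$ a.s. Otherwise, $\liminf\|\hat f_n-f\|>0$ a.s. along a deterministic subsequence.*

### 3.2. Convergence in Skorokhod topology

We call the *Jplse* *uniformly consistent* at $f\in D$, almost surely or in probability, if

$$\sup\{\rho_S(g,f):g\in\hat M^0_{n,\gamma},\ \gamma_n\le\gamma\le\bar\gamma_n\}\to0$$

in that sense for every sequence $\bar\gamma_n\ge\gamma_n$ tending to $0$. For continuous $f$, convergence in $\rho_S$ is the same as convergence in the supremum norm. The decisive quantity is

$$Q_n(K)=\max\{e_n(I)/\gamma_n:\ I\text{ a grid interval},\ \ell(I)\le K\gamma_n\}.$$

**Theorem 2.** *Assume (N) and (H).*

(i) *If there is $\delta>0$ such that $\mathbb P(Q_n(K)\le1-\delta)\to1$ for every $K$, then the Jplse is uniformly consistent in probability at every $f\in D$.*

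(ii) *If $\mathbb P(Q_n(K)\ge1+\delta)\not\to0$ for some $K$ and $\delta>0$, then for a residual set of $f\in C([0,1])$ the estimator $\hat f_n$ does not converge to $f$ in probability in $D$.*

The critical level in (ii) is $1$, although an isolated spike costs two jumps. The reason is that the fit of a sloping signal has many jumps, and one of them can be moved to the spike at almost no cost.

**Theorem 3.** *Assume (N), (H) and*

$$\sigma_*^2:=\sup_{t\ne0}\,2t^{-2}\log\mathbb Ee^{t\xi_1}<\infty .$$

*Put $c=\liminf n\gamma_n/(2\sigma_*^2\log n)$.*

(i) *If $c>1$, then the Jplse is almost surely uniformly consistent at every $f\in D$.*

(ii) *If $c<1$, or if $c=1$ and the errors are Gaussian, then the conclusion of Theorem 2(ii) holds.*

(iii) *If $c<1$, then uniform consistency in probability fails at every $f\in C([0,1])$ that is continuously differentiable and nonconstant on some open interval.*

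For Gaussian errors $\sigma_*=\sigma$, and Skorokhod consistency for all càdlàg signals is equivalent to $c>1$. In particular, the Schwarz penalty $2\sigma^2\log n/n$ of [14] is inconsistent in the supremum norm for a generic continuous signal.

### 3.3. Convergence of the scale spaces

A *deterministic scale space* is a path $\tau\in D([0,\infty],L^2)$ with $\tau(\zeta)\in M_{1/\zeta}$ for all $\zeta$. The *empirical scale space* $\hat\tau_n$ is any càdlàg path with $\hat\tau_n(\zeta)\in\hat M^0_{n,1/\zeta}$ for $0\le\zeta<\infty$, chosen as a measurable function of the data. We stop it at the finest admitted scale by setting

$$\hat\tau_n^*(\zeta)=\hat\tau_n(\min\{\zeta,1/\gamma_n\}),\qquad0\le\zeta\le\infty .$$

The identifiability condition of [5] is the following.

(I) *$\#M_\gamma\le2$ for all $\gamma$, and $\#M_\gamma=1$ for all but countably many $\gamma$.*

Its meaning can be read off from [5, Lemma 4]. On each half-line $[\nu,\infty)$ with $\nu>0$, the function $\gamma\mapsto\min H_\gamma(\cdot,f)$ is the minimum of finitely many affine functions with distinct slopes. Hence there are *critical values* $\infty=\gamma^{(0)}>\gamma^{(1)}>\cdots$, finite in number or decreasing to $0$, between which $M_\gamma$ does not change. Condition (I) says that $M_\gamma=\{g_m\}$ is a singleton on the interval directly below $\gamma^{(m)}$, and that $M_{\gamma^{(m)}}=\{g_{m-1},g_m\}$ for $m\ge1$. The numbers $k_m=\#J(g_m)$ then increase strictly, and $\tau$ is unique.

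**Theorem 4.** *Let the errors be i.i.d. and not a.s. constant. Let $f\in L^2$ and $\gamma_n\to0$. The following are equivalent.*

(a) *$\hat\tau_n^*$ converges a.s. in $D([0,\infty],L^2)$ to a deterministic scale space of $f$.*

(b) *Conditions (N) and (I) hold, and $n\gamma_n\to\infty$.*

*Under (b), the convergence also holds a.s. in $D([0,\infty),D)$. If moreover $f\in D$, it holds in $D([0,\infty],D)$, in probability under the hypothesis of Theorem 2(i) and a.s. under that of Theorem 3(i).*

*If (N) holds and (I) fails, then a.s. $(\hat\tau_n)$ has no limit in $D([0,\infty),L^2)$, and it does not converge in probability.*

Without (I), the natural target is the whole graph $\Gamma=\{(\gamma,g):0\le\gamma\le\infty,\ g\in M_\gamma\}$. Its empirical version is

$$\hat\Gamma_n^\varepsilon=\{(\gamma,g):\gamma_n\le\gamma\le\infty,\ g\in\hat M^\varepsilon_{n,\gamma}\}.$$

**Theorem 5.** *Assume (N) and (H), and let $f\in L^2$ be arbitrary. Then $\Gamma$ is compact in $[0,\infty]\times L^2$, and the following hold almost surely.*

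(i) *$\sup\{\operatorname{dist}(x,\Gamma):x\in\hat\Gamma_n^0\}\to0$, and every point of $\Gamma$ is the limit of points $x_n\in\hat\Gamma^0_n$ along a subsequence.*

(ii) *If $\varepsilon_n\to0$ and $n\varepsilon_n^2/\log\log n\to\infty$, then $\hat\Gamma_n^{\varepsilon_n}\to\Gamma$ in the Hausdorff metric.*

*For $f\in D$, part (ii) holds in $[0,\infty]\times D$, in probability under the hypothesis of Theorem 2(i) and a.s. under that of Theorem 3(i).*

The last theorem describes how ties are broken and how fast the critical values converge. Let $B$ be a standard Brownian motion.

**Theorem 6.** *Assume (N) and let $f\in L^2$.*

(i) *For $0<\gamma<\infty$, the functional $g\mapsto\int g\,dB$ has a.s. a unique maximizer $G_\gamma$ in $M_\gamma$. Moreover $\hat\tau_n(1/\gamma)\to G_\gamma$ in distribution in $D$, jointly for finitely many $\gamma$.*

(ii) *Under (I), let $\hat\gamma_n^{(m)}=\sup\{\gamma:\#J(\hat\tau_n(1/\gamma))\ge k_m\}$. Then, jointly for finitely many $m\ge1$,*

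$$\sqrt n\,(\hat\gamma_n^{(m)}-\gamma^{(m)})\ \xrightarrow{\ d\ }\ Z_m=\frac{2\sigma}{k_m-k_{m-1}}\int(g_m-g_{m-1})\,dB .$$

For example, let $f$ take the values $-1,0,1$ on the three thirds of $[0,1)$. The least squared errors with $0,1,2$ jumps are $2/3$, $1/6$ and $0$. For $1/6<\gamma<1/2$, the set $M_\gamma$ consists of the two fits with a single jump at $1/3$ or at $2/3$. The *Jplse* returns to the vicinity of each fit infinitely often and selects each with limiting probability $1/2$. The relaxed estimator finds both.

**Discussion.** The tools of Section 4.1 are deterministic. They therefore also apply to the triangular arrays of [5], where one assumes that a.s. $\max_Ie_n(I)\le\beta_n/n$ for all large $n$, with $\beta_n=o(n)$. Suppose that (H) and (I) hold. Then the proof of Theorem 4 gives almost sure convergence in $D([0,\infty],L^2)$ if $n\gamma_n/\beta_n\to\infty$, and also in $D([0,\infty],D)$ if $f\in D$. For Skorokhod consistency of $\hat f_n$, Lemma 4 shows that $\liminf n\gamma_n/\beta_n>2$ is enough.

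Two finer questions about the Skorokhod metric remain open. We do not decide the boundary case for non-Gaussian errors. We also do not determine the threshold of each individual signal outside the classes in Theorem 3(ii) and (iii).

## 4. Proofs

**Some additional notation.** Put

$$R_n(\gamma)=\max_J\big(\|\xi^n_J\|^2-\gamma\#J\big),\qquad B_n(t)=\sqrt n\int_0^t\xi^n ,$$

where $J$ runs through the subsets of the grid. For $g\in S$ and continuous $w$, the integral $\int g\,dw$ is a finite sum over the plateaus of $g$. We have

$$H_\gamma(g,y_n)=H_\gamma(g,f)-2\langle\xi^n,g\rangle+\|y_n\|^2-\|f\|^2,\qquad\sqrt n\,\langle\xi^n,g\rangle=\int g\,dB_n .\tag{3}$$

For $h\in S$ and large $n$, let $h^{(n)}\in S_n$ be obtained by moving each jump $t$ to $t_n=\lfloor nt\rfloor/n$. The difference $h^{(n)}-h$ is bounded and supported on a set $A_n$ of measure $O(1/n)$. By the Cauchy–Schwarz inequality, $\int_{A_n}|f|=o(n^{-1/2})$. Hence, for every $f\in L^2$,

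$$H_\gamma(h^{(n)},f)=H_\gamma(h,f)+o(n^{-1/2}).\tag{4}$$

We use two further facts.

(F1) The set $\{f_J:J\text{ finite}\}$ is relatively compact in $L^2$, and $\{g\in S:\#J(g)\le k\}$ is closed in $L^2$ for every $k$ [5, Lemmas 12 and 9].

(F2) If $g_n\to g\in S$ in $L^2$ and $\#J(g_n)=\#J(g)$, then the jump locations and plateau values converge, so $\rho_S(g_n,g)\to0$. Indeed, every neighborhood of a jump of $g$ eventually contains a jump of $g_n$, and this accounts for all jumps of $g_n$.

### 4.1. Technical tools

The lemmas of this subsection are deterministic. They also hold along subsequences of $n$.

**Lemma 1.** *Suppose that $\gamma_n\to0$, $R_n(\gamma_n/4)\to0$ and $\varepsilon_n\to0$. Let $\gamma_n\le\gamma_n'\to\gamma\in[0,\infty]$ and $g_n\in\hat M^{\varepsilon_n}_{n,\gamma_n'}$. Then every subsequence of $(g_n)$ has a further subsequence converging in $L^2$ to some $g\in M_\gamma$. If $\gamma>0$, then eventually $\#J(g_n)=\#J(g)$ along it.*

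*The same conclusions hold for $g_n\in M_{\gamma'_n}$ and any $\gamma'_n\to\gamma$.*

*Proof.* For subsets $J_n$ of the grid with bounded cardinality,

$$\|\xi^n_{J_n}\|^2\le R_n(\gamma_n/4)+\gamma_n\#J_n/4\to0.\tag{5}$$

This settles the indices with $\gamma'_n=\infty$, so let $\gamma'_n<\infty$. Fix $h\in S$ and put $J=J(g_n)\cup J(h^{(n)})$. Then

$$\begin{aligned}2\langle\xi^n,g_n-h^{(n)}\rangle&\le4\|\xi^n_J\|^2+\tfrac14\|g_n-h^{(n)}\|^2\\&\le4R_n(\gamma_n/4)+\gamma_n\#J+\tfrac12\|g_n-f\|^2+\tfrac12\|h^{(n)}-f\|^2 .\end{aligned}$$

Comparing $g_n$ with $h^{(n)}$ by means of (3) gives

$$(\gamma_n'-\gamma_n)\#J(g_n)+\tfrac12\|g_n-f\|^2\le(2\#J(h)+\varepsilon_n)\gamma_n'+\tfrac32\|h-f\|^2+o(1).$$

If $\gamma=0$, then $\limsup\|g_n-f\|^2\le3\|h-f\|^2$ for all $h\in S$, so $g_n\to f$. If $\gamma=\infty$, the choice $h=0$ shows that $g_n$ is eventually constant, and (5) gives $g_n\to f_\emptyset$.

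If $0<\gamma<\infty$, the choice $h=0$ shows that $\#J(g_n)$ and $\|g_n\|$ are bounded. By (5), $\|g_n-f_{J(g_n)}\|\to0$. By (F1) we may pass to a subsequence with $g_n\to g\in S$ and $\#J(g)\le\liminf\#J(g_n)$. For $h\in M_\gamma$, equations (3)–(5) give $\limsup H_\gamma(g_n,f)\le H_\gamma(h,f)$. This forces $g\in M_\gamma$ and $\#J(g_n)\to\#J(g)$.

For the last assertion, repeat the argument without noise and with $h$ in place of $h^{(n)}$. □

**Lemma 2.** *Suppose that $B_n\to w$ uniformly. Let $0<\gamma<\infty$, $u\in\mathbb R$ and $g_n\in\hat M^0_{n,\gamma+u/\sqrt n}$. Then every subsequence of $(g_n)$ has a further subsequence which converges as in (F2) to a minimizer over $M_\gamma$ of*

$$\Psi(g)=u\,\#J(g)-2\int g\,dw .$$

*Proof.* The energy $e_n(I)$ is the squared increment of $B_n$ over $I$, divided by $n\ell(I)\ge1$. For $\ell(I)\le n^{-1/2}$ the increments are uniformly small, and otherwise the denominator is at least $\sqrt n$. Hence $e_n^*=\max_Ie_n(I)\to0$. Since $R_n(e_n^*)\le e_n^*$, Lemma 1 applies with $\gamma_n=4e_n^*+1/n$.

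So along a further subsequence, $g_n\to g\in M_\gamma$ as in (F2), and $\int g_n\,dB_n\to\int g\,dw$. Let $h\in M_\gamma$. Compare $g_n$ with $h^{(n)}$, using (3), (4) and $H_\gamma(g_n,f)\ge H_\gamma(h,f)$. This gives

$$u\,\#J(g_n)-2\int g_n\,dB_n\le u\,\#J(h)-2\int h^{(n)}dB_n+o(1).$$

In the limit, $\Psi(g)\le\Psi(h)$. □

The next lemma is a variant of [4, Lemma A.3].

**Lemma 3.** *Let $g\in\hat M^\varepsilon_{n,\gamma}$ with $0<\gamma<\infty$. Let $I_1,\dots,I_m$ be consecutive plateaus of $g$, with values $v_j=\mu_{I_j}(y_n)$. Then*

(a) *$\min\{\ell(I_j),\ell(I_{j+1})\}\,(v_j-v_{j+1})^2\ge(1-\varepsilon)\gamma$ for $j<m$;*

(b) *$\ell(A)(\mu_A(y_n)-v_j)^2\le3\gamma$ for every grid interval $A\subset I_j$;*

(c) *$\sum_j\ell(I_j)(v_j-v)^2\ge(m-1-\varepsilon)\gamma$ for every $v\in\mathbb R$.*

*Proof.* Compare $g$ with the following modifications. For (a), give one plateau the value of its neighbor, which saves a jump. For (b), use the value $\mu_A(y_n)$ on $A$, which adds at most two jumps. For (c), use the value $v$ on all $m$ plateaus, which saves $m-1$ jumps. □

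**Lemma 4.** *Let $f\in D$, assume (H), and let $\varepsilon_n\to0$. Suppose there is $\delta\in(0,1)$ such that, for each $K$ and each $t\in J(f)$, the following hold for all large $n$.*

(S1) *$e_n(I)\le(1-\delta)\gamma_n$ for all grid intervals $I$ with $\ell(I)\le K\gamma_n$.*

(S2) *$e_n([s,t_n))+e_n([t_n,s'))\le(1-\delta)\gamma_n$ for all grid points $s<t_n<s'$ with $s'-s\le K\gamma_n$.*

*Then $\rho_S(g_n,f)\to0$ whenever $\gamma_n\le\gamma_n'\to0$ and $g_n\in\hat M^{\varepsilon_n}_{n,\gamma'_n}$. The same conclusion holds for $g_n\in M_{\gamma'_n}$ and any $\gamma'_n\to0$.*

*Proof.* 1. *Reduction to $\gamma'_n=\gamma_n$.* Given $K$, put $K'=4K/\delta$. A grid interval $I$ longer than $3K'\gamma_n$ can be cut into grid intervals with lengths in $[K'\gamma_n,3K'\gamma_n]$. Then (S1) gives $\mu_I(\xi^n)^2\le1/K'$. If also $\ell(I)\le K\gamma'_n$, it follows that $e_n(I)\le\delta\gamma'_n/4$. Therefore (S1) and (S2) hold for $\gamma'_n$ with $\delta/2$ in place of $\delta$.

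We may thus assume $\gamma'_n=\gamma_n$, and we write $\gamma$ for it. Let $A$ be a grid interval with $K\gamma\le\ell(A)\le2K\gamma$ inside a plateau of $g_n$ with value $v$. For large $n$, Lemma 3(b) and (S1) give

$$|v-\mu_A(f)|\le3K^{-1/2}.\tag{6}$$

2. *There are no short plateaus.* Call a sequence of plateaus, defined along a subsequence of $n$, *short* if their lengths are $O(\gamma)$. Suppose that $I_1=I_1(n)$ is short. We may assume that it shrinks to a point $t\in[0,1]$.

First suppose that $f$ is continuous at $t$, or that $t_n$ is not interior to $I_1$. By symmetry, assume that $t<1$ and, if $t\in J(f)$, that $I_1\subset[t_n,1)$. Let $I_2,I_3,\dots$ be the plateaus following $I_1$, and let $v=f(t+)$. If $I_1,\dots,I_j$ are short, then $\int_{I_j}(f-v)^2=o(\gamma)$, because $f$ is bounded and $1/n=o(\gamma)$. Hence

$$\ell(I_j)(v_j-v)^2\le(1-\delta+o(1))\gamma .\tag{7}$$

Suppose that $\ell(I_{j+1})/\gamma\to\infty$ along a subsequence. Applying (6) to initial pieces of $I_{j+1}$, with $K$ arbitrarily large, shows $v_{j+1}\to v$. Then (7) contradicts Lemma 3(a). By induction, every $I_j$ is short. Now (7) and Lemma 3(c) give $m-1\le m(1-\delta)$ for all $m$, which is absurd.

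It remains to consider $t\in J(f)$ and $I_1=[s,s')$ with $s<t_n<s'$. By the first case, neither neighbor of $I_1$ is short along any subsequence. By (6), their values $v_-$ and $v_+$ tend to $f(t-)$ and $f(t+)$. Extend both neighbors up to $t_n$, which saves a jump. With $A_-=[s,t_n)$ and $A_+=[t_n,s')$, the squared residual grows by at most

$$\sum_\pm\ell(A_\pm)\big(\mu_{A_\pm}(y_n)-v_\pm\big)^2=e_n(A_-)+e_n(A_+)+o(\gamma)\le(1-\delta+o(1))\gamma .$$

This contradicts $g_n\in\hat M^{\varepsilon_n}_{n,\gamma}$. So the length of the shortest plateau, divided by $\gamma$, tends to infinity.

3. *The time change.* Fix $\eta>0$. Choose $0=u_0<\dots<u_r=1$ such that $f$ oscillates by at most $\eta$ on each $P_i=[u_i,u_{i+1})$. Put $K=\eta^{-2}$ and $b=3K\gamma$. By (6), a plateau which meets $P_i$ in length at least $b$ has a value within $4\eta$ of $f$ throughout $P_i$.

For large $n$, all plateaus and all $P_i$ are longer than $2b$. So $g_n$ has at most one jump within distance $b$ of $u_i$, and none within distance $b$ of $0$ or $1$. Let $\lambda(u_i)$ be this jump if it exists, and $u_i$ otherwise. Interpolate $\lambda$ linearly.

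A plateau $[s,s')$ that meets $\lambda(P_i)$ satisfies $s'>u_i+b$ and $s<u_{i+1}-b$. Hence it meets $P_i$ in length at least $b$. Thus $\|g_n\circ\lambda-f\|_\infty\le4\eta$ and $|\lambda(t)-t|\le b\to0$.

For $g_n\in M_{\gamma'_n}$, Lemma 3 and steps 2 and 3 apply with all intervals admitted, $e_n=0$ and $t_n=t$. □

The following lemma is the basis of the lower bounds. It shows that on a sloping signal a spike has to pay for only one jump.

**Lemma 5.** *Let $0<\delta<1$, $L=\lceil1000/\delta\rceil$, $\eta=\delta/(1000L)$ and $d\ge1/(\eta n)$. Let $W$ be a grid interval with $\ell(W)\le10Ld$. Suppose that $y_n=\psi+r$ on $W$, where $\psi$ is affine with slope $\pm(6\gamma/d^3)^{1/2}$ and*

$$\Big|\int_Ar\Big|\le\eta\sqrt{\gamma d}\qquad\text{for all intervals }A\subset W.$$

*Suppose that a grid interval $I\subset W$, at distance at least $Ld$ from both ends of $W$, satisfies $\ell(I)\le\eta d$ and $\ell(I)\mu_I(r)^2\ge(1+\delta)\gamma$. Then every $g\in\hat M^0_{n,\gamma}$ has a plateau $A\subset W$ with $\ell(A)\mu_A(r)^2>4\gamma/5$.*

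*Proof.* Every open subinterval of $W$ of length $5d$ contains a jump of $g$. Otherwise $g$ would be constant on two adjacent grid intervals of equal length at least $2d$. The means of $y_n$ over them differ by at least $(2\sqrt6-\eta)\sqrt{\gamma/d}$. Fitting these means would gain at least $(2\sqrt6-\eta)^2\gamma>3\gamma$ and add at most three jumps.

So there is an interval $U\subset W$, consisting of whole plateaus and containing $I$, such that both components of $U\setminus I$ have length at least $Ld/2$. For a grid interval $A\subset W$ with length $ud$ and midpoint $t_A$, put

$$C(A)=\gamma+\int_A(y_n-\mu_A(y_n))^2-\int_Ar^2-\tfrac32\gamma u .$$

The last two terms are additive in $A$. Hence the plateaus of $g$ minimize $\sum C(A)$ among all partitions of $U$ into grid intervals. Expanding the square gives

$$C(A)=\gamma\varphi(u)+2\psi'\int_A(t-t_A)\,r(t)\,dt-\ell(A)\mu_A(r)^2,$$

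where $\varphi(u)=1+\frac12u^3-\frac32u=\frac12(u-1)^2(u+2)\ge0$. Integration by parts bounds the modulus of the middle term by $2|\psi'|\,\ell(A)\,\eta\sqrt{\gamma d}\le5\eta u\gamma$. Also $\ell(A)\mu_A(r)^2\le\eta^2\gamma/u$.

Suppose that all plateaus $A\subset U$ satisfy $\ell(A)\mu_A(r)^2\le4\gamma/5$. If $u\le1/10$, then $C(A)/\gamma\ge17/20-\eta/2-4/5\ge0$. If $u>1/10$, then $C(A)/\gamma\ge-5\eta u-\eta^2/u\ge-6\eta u$. Therefore the plateaus give $\sum C(A)\ge-60L\eta\gamma$.

Now partition $U$ differently. Keep $I$ as one piece. Cut each component of $U\setminus I$, of length $xd$ say, into $\lfloor x\rfloor$ grid intervals whose lengths are as equal as possible. There are at most $10L$ of these, and each has $|u-1|\le4/L$, hence $\varphi(u)\le32/L^2$. The piece $I$ has $\varphi\le1$. This partition gives

$$\sum C(A)\le(320/L+50L\eta-\delta)\gamma<-60L\eta\gamma,$$

a contradiction. □

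### 4.2. Behavior of the partial sum process

We use the following standard bound. If $\mathbb Ee^{tX}\le e^{vt^2/2}$ for all $t$, then

$$\mathbb E\exp\big(uX^2/(2v)\big)\le(1-u)^{-1/2}\qquad(0\le u<1).\tag{8}$$

It follows by integrating the hypothesis against a centered Gaussian density in $t$.

**Lemma 6.** *Assume (N).*

(i) *If $n\gamma_n\to\infty$, then $R_n(\gamma_n)\to0$ a.s.*

(ii) *Along any fixed subsequence, a.s. every $w\in C([0,1])$ with $w(0)=0$ is a cluster point of $(B_n)$ in the supremum norm.*

*Proof.* (i) Fix $b>0$. Write $\xi_i=\xi_i'+\xi_i''$ with $\xi_i'=\xi_i\mathbf 1\{|\xi_i|\le b\}-\mathbb E\,\xi_i\mathbf 1\{|\xi_i|\le b\}$, and let $R'_n$ be the analogue of $R_n$ for $(\xi'_i)$. By Hoeffding's lemma, normalized sums of the $\xi_i'$ satisfy (8) with $v=b^2$. Take $u=1/2$, use independence over the $\#J+1$ intervals, and sum over $J$. This gives

$$\mathbb E\exp\Big(\frac{nR_n'(\gamma_n/2)}{4b^2}\Big)\le\sqrt2\,\Big(1+\sqrt2\,e^{-n\gamma_n/(8b^2)}\Big)^{n-1}=e^{o(n)} .$$

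By Markov's inequality and the Borel–Cantelli lemma, $R_n'(\gamma_n/2)\to0$ a.s. Moreover,

$$0\le R_n(\gamma_n)\le2R_n'(\gamma_n/2)+\frac2n\sum_{i\le n}(\xi_i'')^2 .$$

The last term tends a.s. to $2\,\mathbb E(\xi_1'')^2$, which tends to $0$ as $b\to\infty$.

(ii) Fix $w$ and $\eta>0$. By Donsker's theorem and the full support of Wiener measure, $\liminf\mathbb P(\|B_n-w\|_\infty<\eta)>0$. So the event $\{\liminf\|B_n-w\|_\infty\le\eta\}$, taken along the subsequence, has positive probability. It is a tail event and hence has probability one. Let $w$ and $\eta$ run through countable dense sets. □

### 4.3. Consistency of the estimator

*Proof of Theorem 1.* The first assertion follows from Lemmas 6(i) and 1.

For the second, let $n\gamma_n\le\lambda<\infty$ along a subsequence. By the central limit theorem there is $m$ such that

$$\kappa=\mathbb E\big((\xi_1+\dots+\xi_m)^2/m-2\lambda\big)_+>0 .$$

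Cut $[0,1)$ into consecutive blocks of length $m/n$, ignoring the remainder. Let $w=\sum\mu_A(\xi^n)\mathbf 1_A$, summed over the $N$ blocks $A$ with $ne_n(A)>2\lambda$. Then $\langle\xi^n,w\rangle=\|w\|^2$, and $\hat f_n+w$ has at most $2N$ more jumps than $\hat f_n$. Minimality of $\hat f_n$ gives

$$2\|\hat f_n-f\|\,\|w\|\ge\|w\|^2-2\gamma_nN\ge\frac1n\sum_A\big(ne_n(A)-2\lambda\big)_+\to\frac\kappa m\quad\text{a.s.}$$

Since $\|w\|\le\|\xi^n\|\to\sigma$, the claim follows. □

For the lower bounds we note a consequence of uniform closeness. Let $K\ge1$, $\theta=1/(500K)$ and $\gamma\le4\theta^2$. Suppose that $f$ is continuous and that $g\in\hat M^0_{n,\gamma}$ satisfies $\|g-f\|_\infty\le\theta$. The jumps of $g$ have height at most $2\theta$, so by Lemma 3(a),

$$\text{all plateaus of $g$ have length at least }\gamma/(4\theta^2).\tag{9}$$

A grid interval $A$ with $\ell(A)\le4K\gamma$ therefore meets at most two plateaus. On each part $A'$, Lemma 3(b) gives $|\int_{A'}\xi^n|\le\sqrt{3\gamma\ell(A')}+\theta\ell(A')\le4K\gamma$. Hence

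$$\Big|\int_A\xi^n\Big|\le8K\gamma .\tag{10}$$

The same bound holds for all subintervals of $A$, because the primitive of $\xi^n$ is affine between grid points.

**Lemma 7.** *Assume (N) and (H). Let $K\ge1$ and $p\in(0,1)$. Suppose that for all sufficiently small $a>0$ the event*

$$\big\{\ell(I)\,(|\mu_I(\xi^n)|+a)^2\ge(1+a^2)\gamma_n\ \text{ for some grid interval $I$ with }\ell(I)\le K\gamma_n\big\}$$

*has probability at least $p$ for infinitely many $n$. Then the conclusion of Theorem 2(ii) holds.*

*Proof.* Put $\theta=1/(500K)$ and $p'=1-e^{-p/768}$. Fix $f_0\in C([0,1])$ and a small $a\le1/(12K)$. For arbitrarily large $n$, we construct $f_1\in C([0,1])$ with $\|f_1-f_0\|_\infty\le3a$ such that, for all $f$ in a neighborhood of $f_1$,

$$\mathbb P\big(\|g-f\|_\infty>\theta\text{ for all }g\in\hat M^0_{n,\gamma_n}\big)\ge p' .\tag{11}$$

This suffices. For each $n_0$, the set of $f$ satisfying (11) for some $n\ge n_0$ then contains an open dense set, and we intersect over $n_0$.

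1. *The signal.* Write $\gamma=\gamma_n$, and take $L$ and $\eta$ from Lemma 5 with $\delta=a^2$. Fix a multiple $T$ of $8$ with $T\ge(12K/\eta)^2$ and $3L\sqrt{6/T}\le a$. Put $b=\lceil Kn\gamma\rceil/n$ and $d=Tb$. For large $n$ we have $K\gamma\le b\le2K\gamma$.

Cut $[0,1)$ into *windows* of length $3Ld$ and a remainder. Let $\psi$ be the continuous triangular wave which starts at $0$ and has slopes $\pm(6\gamma/d^3)^{1/2}$, alternating from window to window. Then $\|\psi\|_\infty\le a$. Let $\omega$ be the continuous function with period $8b$ that equals $2a$ on $[0,2b]$, equals $-2a$ on $[4b,6b]$, and is affine in between. Its integral over any interval is at most $6ab\le\gamma$ in modulus. Put $f_1=f_0+\psi+\omega$.

2. *The noise.* Call a grid interval $I$ a *spike* if $\ell(I)\le K\gamma$, $\mu_I(\xi^n)\ge0$ and $\ell(I)(\mu_I(\xi^n)+a)^2\ge(1+a^2)\gamma$. Let $q$ be the probability that a given grid interval of length $2b$ contains a spike. Every grid interval of length at most $b$ lies in one of at most $2/b$ intervals $[jb,(j+2)b)$. So $q\ge pb/4$ for infinitely many $n$, possibly after reversing the sign in the definitions of a spike and of $\omega$.

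The middle third of a window $W$ contains $m=LT/8$ intervals $V=[8jb,(8j+2)b)$. On each of them $\omega=2a$. Let $E_W$ be the event that one such $V$ contains a spike and also satisfies $|\int_A\xi^n|\le\gamma$ for all intervals $A\subset W\setminus V$.

For given $V$, the second property is independent of the first. It has probability $1-o(1)$ by Kolmogorov's inequality, since $\ell(W)/n=o(\gamma^2)$. As $m$ is fixed, for large $n$ we get

$$\mathbb P(E_W)\ge1-(1-q)^m-o(mq)\ge\tfrac14\min\{mq,1\}.$$

The events $E_W$ are independent, and there are at least $1/(6Ld)$ windows. Thus $\sum_W\mathbb P(E_W)\ge p/768$, and some $E_W$ occurs with probability at least $p'$.

3. *The contradiction.* Suppose that $E_W$ occurs with spike $I$, and that some $g\in\hat M^0_{n,\gamma}$ has $\|g-f\|_\infty\le\theta$. Fix $t_W\in W$ and write

$$y_n=\big(\psi+f_0(t_W)\big)+r,\qquad r=\xi^n+\omega+(f-f_1)+\big(f_0-f_0(t_W)\big).$$

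The ratio $\gamma/\ell(W)$ is bounded away from $0$. So for large $n$ and $f$ close to $f_1$, the sum of the last two terms of $r$ is bounded in modulus by $\min\{a,\gamma/\ell(W)\}$ on $W$. Then $\mu_I(r)\ge\mu_I(\xi^n)+a$. Applying (10) on $V$, we obtain for all intervals $A\subset W$

$$\Big|\int_Ar\Big|\le(8K+4)\gamma\le12K\gamma\le\eta\sqrt{\gamma d}.$$

Lemma 5 yields a plateau $A$ with $(12K\gamma)^2/\ell(A)>4\gamma/5$, that is, $\ell(A)<180K^2\gamma$. This contradicts (9) and proves (11). □

*Proof of Theorem 2.* (i) By the strong law of large numbers,

$$\frac1{n\gamma_n}\max_{k\le Kn\gamma_n}\frac{(\xi_1+\dots+\xi_k)^2}k\to0\quad\text{a.s.}$$

Hence the maximum of the left side of (S2) is $o_{\mathbb P}(\gamma_n)$. So each of the countably many conditions (S1) and (S2), with $K\in\mathbb N$ and $t\in J(f)$, holds with probability tending to one. Every subsequence therefore has a further subsequence along which a.s. each condition holds eventually. Lemma 4 applies along it.

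(ii) We may take $K\ge1$. The hypothesis of Lemma 7 then holds for $a^2\le\delta$. □

*Proof of Theorem 3.* (i) Put $\beta=2\sigma_*^2\log n/n$ and choose $1<c''<c'<c$. By (P1) in the Appendix, $\max_Ie_n(I)\le(1+o(1))\beta$ a.s. For small $\delta$ this gives (S1). It also gives (S2) for those $n$ with $\gamma_n\ge3\beta$.

For the other $n$, condition (S2) involves $O(\log^2n)$ pairs $(s,s')$. Choose $u<1$ with $uc''>1$. By (8) and independence, the sum of the two energies exceeds $c''\beta$ with probability at most $(1-u)^{-1}n^{-uc''}$. These bounds are summable over the pairs and over $n$. Since $\gamma_n\ge c'\beta$ eventually, (S2) holds a.s. for small $\delta$, and Lemma 4 applies.

(ii) First let the errors be Gaussian and $c=1$. Along a subsequence, $n\gamma_n\sim2\sigma^2\log n$. Let $0<a<1$. A block of length $\lceil n\gamma_n\rceil/n$ has noise mean at least $1-a/2$ with probability $n^{-(1-a/2)^2+o(1)}$. So with probability tending to one, one of $n^{1-o(1)}$ disjoint blocks has this property. Since $(1+a/2)^2\ge1+a^2$, Lemma 7 applies with $K=2$.

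Now let $c<1$. Choose $\sigma_1<\sigma_2<\sigma_*$ such that $\sigma_1^2\ge0.95\,\sigma_*^2$ and $n\gamma_n\le2\sigma_1^2\log n$ along a subsequence. We stay on this subsequence. Let $\Lambda$ and $\Lambda^*$ be as in (P2). There is $x\ne0$ with $\Lambda^*(x)<x^2/(2\sigma_2^2)$, since otherwise convex duality would give $\Lambda(t)\le\sigma_2^2t^2/2$ for all $t$. By symmetry, assume $x>0$.

Choose $\delta\in(0,1)$ and $\nu>0$ with $(1+2\delta)\sigma_1^2/\sigma_2^2<1-\nu$, and put $K=\max\{1,4/x^2\}$. For $\gamma_n\le\gamma\le2\sigma_1^2\log n/n$, consider blocks of length $m/n$, where $m=\lceil(1+2\delta)n\gamma/x^2\rceil$. Their length is at most $K\gamma$. Call a block *high* if its noise mean is at least $x$. A high block has energy at least $(1+2\delta)\gamma$. By (P2), a block is high with probability

$$q\ge e^{-mx^2/(2\sigma_2^2)}\ge n^{-1+\nu}\tag{12}$$

for large $n$. Taking $\gamma=\gamma_n$ and using $m=O(\log n)$, we get $\mathbb P(Q_n(K)\ge1+\delta)\to1$. Theorem 2(ii) applies.

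(iii) Keep this notation, with $\gamma=2\sigma_1^2\log n/n$. Chernoff's bound gives $q\le n^{-0.95}$. Take $L$ and $\eta$ from Lemma 5. Choose a point $t_0$ in the given open interval with $s=f'(t_0)\ne0$, and put $d=(6\gamma/s^2)^{1/3}$.

Cut a fixed neighborhood of $t_0$, up to a remainder, into grid intervals $W$ of equal length between $3Ld$ and $4Ld$. We again call them windows. On a window, write $f=\psi+r_0$, where $\psi$ is affine with slope $s$ and $r_0$ vanishes at the left end. Then $\|r_0\mathbf 1_W\|^2\le64L^3d^3\sup|f'-s|^2$. By taking the neighborhood small, we can ensure

$$\|r_0\mathbf 1_W\|\le\eta\sqrt\gamma/(4L).\tag{13}$$

The middle thirds of the windows contain of the order of $n/\log n$ disjoint blocks. By (12), with probability tending to one some of them is high. Let $I$ be the first high block and $W$ its window.

The set $W\setminus I$ carries $N=n^{2/3+o(1)}$ errors. Given $I$, they are i.i.d. conditioned on an event of probability at least $1-Nq\to1$. Apply Kolmogorov's inequality and (P1) to these $N$ errors, concatenated into one sequence. With probability tending to one, $\xi'=\xi^n\mathbf 1_{W\setminus I}$ then satisfies

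$$\Big|\int_A\xi'\Big|\le\frac\eta4\sqrt{\gamma d},\qquad\ell(A)\mu_A(\xi')^2\le\frac{(2\sigma_*^2+o(1))\log N}{n}\le0.71\,\gamma$$

for all grid intervals $A\subset W$. The first bound extends to all intervals in $W$.

On this event, suppose that some $g\in\hat M^0_{n,\gamma}$ has $\|g-f\|_\infty\le\theta=1/(500K)$. Put $r=\xi'+r_0+\xi^n\mathbf 1_I$. By (10), (13) and $\gamma=o(d)$, we have $|\int_Ar|\le\eta\sqrt{\gamma d}$ for all intervals $A\subset W$. By (13), $\ell(I)\mu_I(r)^2\ge(1+\delta)\gamma$. So Lemma 5 gives a plateau $A$ with

$$\sqrt{0.8\,\gamma}<\sqrt{\ell(A)}\,|\mu_A(r)|\le\sqrt{0.71\,\gamma}+0.01\sqrt\gamma+\frac{8K\gamma}{\sqrt{\ell(A)}} .$$

By (9), the last term is at most $0.032\sqrt\gamma$, which is a contradiction. Since $\gamma\ge\gamma_n$ along the subsequence and $\gamma\to0$, uniform consistency fails. □

### 4.4. Convergence of scale spaces

*Proof of Theorem 5.* The last assertion of Lemma 1 shows that $\Gamma$ is compact. By Lemmas 6(i) and 1, a.s. and for any $\varepsilon_n\to0$, the following holds:

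$$\text{every sequence }x_n\in\hat\Gamma_n^{\varepsilon_n}\text{ is relatively compact, with all cluster points in }\Gamma.\tag{14}$$

Hence $\sup\{\operatorname{dist}(x,\Gamma):x\in\hat\Gamma_n^{\varepsilon_n}\}\to0$. Taking $\gamma'_n=\gamma_n$ and $\gamma'_n=\infty$ in Lemma 1 shows that $(0,f)$ and $(\infty,f_\emptyset)$ are limits of points of $\hat\Gamma^0_n$. It remains to approximate a point $(\gamma,h)\in\Gamma$ with $0<\gamma<\infty$.

(i) Put $w(t)=\int_0^t(h-f)$ and $u=-\gamma$. The functional of Lemma 2 becomes

$$\Psi(g)=-\gamma\#J(g)-2\langle g,h-f\rangle=\|g-h\|^2-H_\gamma(g,f)+\|f\|^2-\|h\|^2 .$$

Since $H_\gamma(\cdot,f)$ is constant on $M_\gamma$, the unique minimizer of $\Psi$ over $M_\gamma$ is $h$. On the event of Lemma 6(ii), $B_n\to w$ along some subsequence. By Lemma 2, along that subsequence,

$$\hat\tau_n(1/\gamma'_n)\to h,\qquad\text{where }\gamma'_n=\gamma-\gamma/\sqrt n .\tag{15}$$

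(ii) Let $\hat h_n=(y_n)_{J(h^{(n)})}$. Its jump locations and values converge to those of $h$. Let $g_n\in\hat M^0_{n,\gamma}$. By Lemma 1 and (F2), $\#J(g_n)$ and $\|g_n\|_\infty$ are bounded. Thus (3) and (4) give

$$H_\gamma(\hat h_n,y_n)-H_\gamma(g_n,y_n)\le H_\gamma(h^{(n)},y_n)-H_\gamma(g_n,y_n)\le o(n^{-1/2})+O\big(n^{-1/2}\|B_n\|_\infty\big).$$

By the law of the iterated logarithm, the right side is $o(\varepsilon_n)$, on an almost sure event that does not depend on $(\gamma,h)$. So eventually $(\gamma,\hat h_n)\in\hat\Gamma_n^{\varepsilon_n}$. Every point of the compact set $\Gamma$ is therefore a limit of points of $\hat\Gamma_n^{\varepsilon_n}$, and Hausdorff convergence follows.

Finally let $f\in D$. The proofs of Theorems 2(i) and 3(i) show that the hypotheses of Lemma 4 hold a.s., in the first case along a subsequence of any given subsequence. Use Lemma 4 at $\gamma=0$, and Lemma 1 with (F2) at $\gamma>0$. Then the compactness of $\Gamma$ and (14) also hold in $[0,\infty]\times D$, and the argument above applies. □

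*Proof of Theorem 4.* We begin with the last assertion. Work on the event of Lemma 6(ii), and suppose that $\hat\tau_n\to\tau'$ in $D([0,\infty),L^2)$. If $\zeta_n\to\zeta\in(0,\infty)$, then every cluster point of $\hat\tau_n(\zeta_n)$ is $\tau'(\zeta-)$ or $\tau'(\zeta)$. So (15) gives

$$M_{1/\zeta}\subset\{\tau'(\zeta-),\tau'(\zeta)\}\qquad(0<\zeta<\infty).$$

A càdlàg path has only countably many jumps, so (I) holds. The same argument works along any fixed subsequence. Hence failure of (I) also excludes convergence in probability.

(a) ⇒ (b). Skorokhod convergence implies convergence at both endpoints, and it implies that the paths are uniformly bounded. At $\zeta=0$ we get $(\xi_1+\dots+\xi_n)/n\to0$ a.s., so $\mathbb E\xi_1=0$. Lemma 3(b), with $\gamma=1$ and $A=[1-1/n,1)$, gives

$$|\xi_n|/\sqrt n\le\sqrt3+\|f\|+\|\hat\tau_n(1)\| .$$

So $\limsup\xi_n^2/n<\infty$ a.s. By the second Borel–Cantelli lemma, this forces $\mathbb E\xi_1^2<\infty$. Thus (N) holds. Convergence at $\zeta=\infty$ and Theorem 1 give $n\gamma_n\to\infty$. Condition (I) follows from the preceding paragraph.

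(b) ⇒ (a). Let $\rho$ be the $L^2$ distance and put $\zeta_m=1/\gamma^{(m)}$. Fix $\eta>0$. Since $\Gamma$ is compact, there is a finite $T$, different from all $\zeta_m$, such that $\rho(g,f)\le\eta$ for all $g\in M_{1/\zeta}$ with $\zeta\ge T$. By (14), eventually

$$\sup_{\zeta\ge T}\rho\big(\hat\tau_n^*(\zeta),\tau(\zeta)\big)\le3\eta .$$

Let $\zeta_0<\dots<\zeta_r$ be the points $\zeta_m$ in $[0,T]$, and put $\hat k_n(\zeta)=\#J(\hat\tau_n(\zeta))$. This function is right continuous, because $\hat\tau_n$ is càdlàg and takes finitely many values. It is nondecreasing, as one sees by adding the optimality inequalities for two penalties.

Apply Lemma 1 and (F2) to arbitrary convergent sequences in $[0,T]$. This gives three facts.

- For large $n$, the function $\hat k_n$ takes only the values $k_0,\dots,k_r$ on $[0,T]$.
- If $\zeta\le T$ lies strictly between $\zeta_m$ and the next point $\zeta_{m+1}$ (or beyond the last one), then eventually $\hat k_n(\zeta)=k_m$.
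- The supremum of $\rho(\hat\tau_n(\zeta),g_m)$ over all $\zeta\le T$ with $\hat k_n(\zeta)=k_m$ tends to $0$. The same holds with $\rho_S$ in place of $\rho$.

So $\hat k_n$ passes from $k_{m-1}$ to $k_m$ at a single point $\zeta_{m,n}$, and $\zeta_{m,n}\to\zeta_m$. Let $\lambda_n$ be the piecewise linear time change that sends $\zeta_m$ to $\zeta_{m,n}$ for $1\le m\le r$, fixes $0$, and is the identity on $[T,\infty]$. Then $\lambda_n$ tends uniformly to the identity, and

$$\limsup_n\ \sup_{0\le\zeta\le\infty}\rho\big(\hat\tau_n^*(\lambda_n(\zeta)),\tau(\zeta)\big)\le3\eta .$$

This proves (a).

The argument on $[0,T]$ is valid for $\rho_S$ and arbitrarily large $T$, which gives convergence in $D([0,\infty),D)$. Under the additional hypotheses, the compactness of $\Gamma$ and (14) hold for $\rho_S$, as shown in the proof of Theorem 5. The argument on $[T,\infty]$ is then valid for $\rho_S$ as well. □

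*Proof of Theorem 6.* The data are a function of $B_n$. By the theorems of Donsker and Skorokhod, we may therefore assume that $B_n\to\sigma B$ uniformly, almost surely.

(i) The set $M_\gamma$ is compact in $L^2$. Since $H_\gamma(\cdot,f)$ is constant on it, $L^2$ convergence within $M_\gamma$ implies convergence of the number of jumps. By (F2), the Gaussian process $g\mapsto\int g\,dB$ has continuous paths on $M_\gamma$. Its increments have variance $\|g-g'\|^2>0$ for $g\ne g'$. By (P3), the maximizer is a.s. unique. Lemma 2 with $u=0$ gives $\rho_S(\hat\tau_n(1/\gamma),G_\gamma)\to0$ a.s.

(ii) Apply Lemma 2 at $\gamma^{(m)}$ with $w=\sigma B$. The minimizer of $\Psi$ over $\{g_{m-1},g_m\}$ is $g_m$ if $u<Z_m$, and it is $g_{m-1}$ if $u>Z_m$. So the *Jplse* for the penalty $\gamma^{(m)}+u/\sqrt n$ eventually has $k_m$ jumps in the first case and $k_{m-1}$ jumps in the second. The number of jumps is monotone in the penalty, hence $\sqrt n(\hat\gamma_n^{(m)}-\gamma^{(m)})\to Z_m$ a.s. □

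## Appendix: Results from probability theory

Besides classical limit theorems and inequalities, we used the following results.

**(P1)** (Shao [10]; see [8, Section 1.1] for this form of the constant.) If (N) holds and $\sigma_*<\infty$, then almost surely

$$\frac1{\log N}\max_{1\le i\le j\le N}\frac{(\xi_i+\dots+\xi_j)^2}{j-i+1}\to2\sigma_*^2 .$$

This is the one-sided statement applied to $(\xi_i)$ and $(-\xi_i)$.

**(P2)** (Cramér; see [7, Corollary 2.2.19].) Let $\mathbb E\xi_1=0$, $\Lambda(t)=\log\mathbb Ee^{t\xi_1}$ and $\Lambda^*(x)=\sup_t(tx-\Lambda(t))$. Then for $x>0$,

$$m^{-1}\log\mathbb P(\xi_1+\dots+\xi_m\ge mx)\to-\Lambda^*(x).$$

**(P3)** (Kim and Pollard [9, Lemma 2.6].) Let $Z$ be a Gaussian process with continuous paths on a $\sigma$-compact metric space, with $\operatorname{Var}(Z(s)-Z(t))>0$ for $s\ne t$. Then a.s. $Z$ does not attain its supremum at two distinct points.
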